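# Real lines and planes on random real algebraic varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the expected number of real $r$-planes on a random complete intersection in $\mathbb P^n$, for fixed $r$ and orthogonally invariant Gaussian equations. In particular, a Kostlan hypersurface of degree $d=2n-3$ contains $(1+o(1))\sqrt{3/\pi}\,d^{d/2}$ real lines with high probability. Previously, only the logarithm of the expectation was known to first order. Harmonic polynomials asymptotically maximize the expectation, but they still obey the square root law, contrary to a conjecture of Lerario. We also show that there are hypersurfaces with $C_n^{1-o(1)}$ real lines, where $C_n$ is the number of complex lines.

## 1 Introduction

### 1.1 Real lines on hypersurfaces

Cayley and Salmon found that a smooth cubic surface contains 27 complex lines. Schläfli showed that 3, 7, 15 or 27 of them are real if the surface is real. More generally, a generic hypersurface of degree $d=2n-3$ in $\mathbb P^n$ contains a finite number $C_n$ of complex lines, and Zagier [9] proved that
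$$C_n\sim\sqrt{27/\pi}\;d^{\,d-1/2}.$$

Finashin and Kharlamov [7] and Okonek and Teleman [15] counted the real lines with signs. They concluded that a generic real hypersurface contains at least $d!!=C_n^{1/2+o(1)}$ real lines. A similar signed count exists for 3-planes [8]. It is not known in general how many of the lines can be real.

### 1.2 Random hypersurfaces

A random form of degree $d$ is *Kostlan distributed* if it is centered Gaussian with covariance $\langle x,y\rangle^d$. Shub and Smale [16] showed that $n$ such forms have on average $\sqrt{d_1\cdots d_n}$ common real zeros. Bürgisser [4] computed the expected curvatures of the zero set for arbitrary orthogonally invariant Gaussian equations. In his formula, each equation enters through a single parameter $\delta$, which equals the degree in the Kostlan case.

Basu, Lerario, Lundberg and Peterson [3] studied the expected number $E_n$ of real lines on a Kostlan hypersurface of degree $2n-3$. They obtained $E_3=6\sqrt2-3$ and the *square root law*
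$$\log E_n/\log C_n\to 1/2 .$$
To our knowledge, this is the best asymptotic result available.

Ait El Manssour, Belotti and Meroni [1] treated all invariant Gaussian cubic surfaces and found that harmonic cubics give the largest expectation, $24\sqrt{2/5}-3$. They suggested that harmonic polynomials are extremal in every dimension, and thus a source of hypersurfaces with many real lines. They also recorded Lerario's conjecture that the limit above exceeds $1/2$ for harmonic polynomials.

### 1.3 Main results

Fix $r\ge1$ and put $p=r+1$ and $k=n-r$. The Grassmannian $\mathbb G$ of real $r$-planes in $\mathbb P^n$ has dimension $N=pk$. We consider degrees $d_1,\dots,d_s\ge2$ such that
$$N_1+\dots+N_s=N,\qquad N_\sigma:=\binom{d_\sigma+r}{r}.$$
A generic complete intersection of these degrees contains a finite number $\mathcal C$ of complex $r$-planes [6]. We write $\mathcal N$ for the number of real $r$-planes on $\{f_1=\dots=f_s=0\}$. All asymptotics refer to $n\to\infty$ and are uniform in $s$ and the degrees.

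We call a random form $f$ of degree $d$ *invariant* if it is centered Gaussian, its law is $O(n+1)$-invariant, and it is not almost surely divisible by $\|x\|^2$. Its covariance on $S^n$ has the form $\kappa(t)$, where $t=\langle x,y\rangle$.

Let $\mathcal H_m$ be the space of spherical harmonics of degree $m$ on $S^r$, and let $h_m$ be its dimension. The integral operators on $S^r$ with kernels $\kappa(t)$ and $t\kappa'(t)$ act on $\mathcal H_m$ by scalars $a_m$ and $a_m'$. We define the *parameters* of $f$ by
$$\delta_m:=a'_m/a_m\qquad(0\le m\le d,\ m\equiv d \bmod 2).$$
For a Kostlan form they all equal $d$. Finally, let $\gamma_j$ be the $j$th absolute moment of a standard normal variable.

**Theorem 1.1.** *Let $f_1,\dots,f_s$ be independent invariant forms with parameters $\delta_{\sigma,m}$. Put*
$$\tau:=\frac1N\sum_{\sigma,m}h_m\frac{m(m+r-1)}{r\,\delta_{\sigma,m}^2},\qquad \alpha_r:=2^{-r/2}\gamma_1\cdots\gamma_r .$$
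*If $\tau\le1-\eta$ for a fixed $\eta>0$, then*
$$\mathbb E\,\mathcal N=\big(1+O(n^{-1/40})\big)\;\alpha_r\,\big(k(1-\tau)\big)^{-r(r+1)/4}\prod_{\sigma,m}\delta_{\sigma,m}^{h_m/2}.$$
*Without any assumption on $\tau$, we have $\mathbb E\,\mathcal N\le n^{O(1)}\prod_{\sigma,m}\delta_{\sigma,m}^{h_m/2}$.*

For cubic surfaces, the leading term is $5.39$ in the Kostlan case and $11.97$ in the harmonic case. The exact values are $5.49$ and $12.18$.

For Kostlan forms, $\tau$ takes the value $\tau_0$ given by
$$1-\tau_0=\frac{p}{(p+1)N}\sum_\sigma N_\sigma\Big(1-\frac1{d_\sigma}\Big)\ \ge\ \frac13. \tag{1}$$
This yields a sharp square root law for planes of any fixed dimension.

**Corollary 1.2.** *Put $\beta_r:=\sqrt{r+1}\,(2\pi)^{-r/2}\,1!\,2!\cdots r!$. For independent Kostlan forms,*
$$\mathbb E\,\mathcal N\sim\alpha_r\beta_r^{-1/2}\big(k(1-\tau_0)\big)^{r/4}\sqrt{\mathcal C}.$$

For lines on hypersurfaces, the expectation is also the typical value.

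**Theorem 1.3.** *The number $\mathcal N$ of real lines on a Kostlan hypersurface of degree $d=2n-3$ satisfies*
$$\mathbb E\,\mathcal N\sim\sqrt{\frac3\pi}\;d^{\,d/2}\sim\Big(\frac d{3\pi}\Big)^{1/4}\sqrt{C_n},\qquad \frac{\operatorname{Var}\mathcal N}{(\mathbb E\,\mathcal N)^2}=O(e^{-cn})$$
*for some $c>0$.*

Let $E^*$ denote the value of $\mathbb E\,\mathcal N$ when all $f_\sigma$ are harmonic. The next result confirms the suggestion of [1] asymptotically and disproves Lerario's conjecture.

**Corollary 1.4.** *Uniformly over all systems of independent invariant forms, $\mathbb E\,\mathcal N\le(1+o(1))E^*$. For lines on hypersurfaces,*
$$E^*=\lambda^{n+o(n)}\sqrt{C_n},\qquad\lambda=e^{-2}(\sqrt2+\sqrt3)^{\sqrt6}=2.24\ldots$$
*In this case $\log\mathbb E\,\mathcal N/\log C_n\to1/2$ for every sequence of invariant forms.*

Thus invariant Gaussian forms cannot break the square root barrier on average. Products of random linear forms can.

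**Theorem 1.5.** *There are smooth real hypersurfaces of degree $d=2n-3$ in $\mathbb P^n$ with exactly $C_n$ complex lines, of which at least*
$$\big(\pi/(2e)\big)^{d+o(d)}\,C_n=C_n^{1-o(1)}$$
*are real.*

The best earlier bound known to us is $C_n^{1/2+o(1)}$, from [3, 7, 15]. We do not decide whether all $C_n$ lines can be real.

### 1.4 Methods of proof

We follow the strategy of [4]. One starts from a Rice formula, uses orthogonal invariance to reduce it to one Gaussian matrix governed by the parameters, and evaluates the determinant by Wick's formula. For lines on Kostlan hypersurfaces, the reduction to a matrix was carried out in [3].

The difficulty is that we need the expected *absolute* determinant of a matrix with strongly dependent entries. We reveal the matrix one block of columns at a time and apply Wick's formula to each block. The dependence that survives is recorded by a small matrix, which follows a Riccati equation. Exposing columns is a classical technique for independent entries, see [14], and following a random process by a differential equation is the method of [18].

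The variance estimate is a second moment computation in the spirit of [17]. Theorem 1.5 combines a degeneration to hyperplanes, used for quintics by Katz [12], with the probabilistic Schubert calculus of [5].

In §2 we collect geometric facts. The determinant is analyzed in §3 and the parameters in §4. In §5 we prove the results on Gaussian forms, and in §6 we prove Theorem 1.5.

## 2 Background from integral and enumerative geometry

The sphere $S^j$ has volume $\mathcal O_j=2(2\pi)^{j/2}/\gamma_j$. The parallelepiped spanned by $p$ independent standard Gaussian vectors in $\mathbb R^q$ has expected volume
$$w_q:=\gamma_q/\gamma_{q-p}=q^{p/2}(1+O(1/q)).$$
Likewise, a standard Gaussian $q\times q$ matrix has expected absolute determinant $\gamma_q$. See [4, §§3.3–3.4] for these facts.

We identify the tangent spaces of $\mathbb G$ with $\mathbb R^{k\times p}$, carrying the Frobenius norm. Then $\operatorname{vol}\mathbb G=\prod_{i=0}^r\mathcal O_{k+i}/\mathcal O_i$. Stirling's formula $\gamma_j=\sqrt2\,(j/e)^{j/2}(1+O(1/j))$ gives
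$$\frac{\gamma_N\operatorname{vol}\mathbb G}{(2\pi p)^{N/2}}=\frac{\gamma_N}{p^{N/2}}\prod_{i=0}^r\frac{\gamma_i}{\gamma_{k+i}}=\alpha_r\,k^{-r(r+1)/4}\,(1+O(1/k)). \tag{2}$$

The following lemma extends Zagier's formula. Its proof is an application of Laplace's method and is given in the appendix.

**Lemma 2.1.** *We have $\mathcal C\sim\beta_r\,(k(1-\tau_0))^{-r(r+2)/2}\prod_\sigma d_\sigma^{N_\sigma}$.*

## 3 Expected absolute determinant of Gaussian block matrices

### 3.1 Balanced matrices

We write $\langle\ ,\ \rangle$ and $\|\ \|$ for the Frobenius product and norm.

**Definition 3.1.** A centered Gaussian matrix $U\in\mathbb R^{N\times p}$ is *balanced* if $\mathbb E\,UU^T=pI_N$ and $\mathbb E\,U^TU=NI_p$. We put $\Phi(B):=\mathbb E\,UBU^T$ and define a positive semidefinite operator $T$ on the traceless $p\times p$ matrices by
$$\langle B,TB'\rangle=\frac1{pN}\langle\Phi(B),\Phi(B')\rangle .$$

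Since $\Phi(B^T)=\Phi(B)^T$, the operator $T$ splits into parts $T_+$ and $T_-$ acting on symmetric and skew matrices.

**Proposition 3.2.** *Let $M=(U_1,\dots,U_k)\in\mathbb R^{N\times N}$ consist of independent copies of a balanced matrix $U$.*

*(i) We have $\mathbb E(\det M)^2\le N^{O(1)}\gamma_N^2$.*

*(ii) If $T\le(1-\eta)I$, then*
$$\mathbb E|\det M|=\gamma_N\det(I-T_-)^{-1/2}\,\big(1+O(N^{-1/40})\big).$$

*The implied constants depend only on $p$, and in (ii) also on $\eta$.*

We shall need a simple comparison. Let $\phi_\Sigma$ be the centered Gaussian density on $\mathbb R^D$ with covariance $\Sigma$.

**Lemma 3.3.** *Suppose that $\|\Sigma-I\|_{\rm op}\le\varepsilon\le1/(2D)$. Let $\psi\ge0$ be a continuous function on a linear subspace $H\subseteq\mathbb R^D$, homogeneous of degree at most $D$. Then $\int_H\psi\,\phi_\Sigma=(1+O(\varepsilon D))\int_H\psi\,\phi_I$.*

*Proof.* We have $e^{-O(\varepsilon D)}\phi_{(1-\varepsilon)I}\le\phi_\Sigma\le e^{O(\varepsilon D)}\phi_{(1+\varepsilon)I}$. Integrate and rescale. ∎

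### 3.2 Revealing one block

We write $O_*(a)$ for a random quantity whose $L^j$-norm is at most $K_ja$ for every $j$, with constants $K_j$. We write $O_*^0(a)$ if it is also centered.

Choose an orthonormal basis $(B_\mu)$ of the traceless matrices, each element being symmetric or skew. Put $F_\mu:=\Phi(B_\mu)$. The covariance blocks $\Phi(E_{ab})$ of $U$ have operator norm at most $p$, so $\|F_\mu\|_{\rm op}=O(1)$.

For a fixed matrix $Y$ we have $\langle\mathbb E\,U^TYU,B\rangle=\langle Y,\Phi(B)\rangle$. Wick's formula and the equivalence of moments of Gaussian quadratic forms [11, Chapter 5] therefore give
$$U^TYU=(\operatorname{tr}Y)\,I+\sum_\mu\langle Y,F_\mu\rangle B_\mu+O_*^0(\|Y\|). \tag{3}$$

Let $P$ be a fixed orthogonal projection of rank $q\ge p$, and put $S:=U^TPU$. Let $\Pi$ be the orthogonal projection onto a $p$-dimensional subspace of $\operatorname{im}P$ containing the columns of $PU$. If $S$ is invertible, then $\Pi=PUS^{-1}U^TP$.

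By (3), $\operatorname{tr}S/p=q+O_*^0(\sqrt q)$. The inequality of arithmetic and geometric means yields
$$\mathbb E\det S\le\mathbb E(\operatorname{tr}S/p)^p\le w_q^2\,(1+O(1/q)). \tag{4}$$

Put $\omega:=q/\sqrt N$, and note that $\omega\le\sqrt q$. With $F_\mu^P:=PF_\mu P$, we define the *state* $(y,Q)$ of $P$ by
$$y_\mu:=\omega^{-1}\operatorname{tr}F_\mu^P,\qquad Q_{\mu\nu}:=\omega^{-2}\langle F_\mu^P,F_\nu^P\rangle .$$
Like $T$, the matrix $Q$ splits into blocks $Q_+$ and $Q_-$. The state of $P=I$ is $(0,pT)$. We call $P$ *regular* if $\|y\|\le1$ and $\|Q\|_{\rm op}\le2p/\eta$.

**Lemma 3.4.** *Let $P$ be regular and $q$ sufficiently large. Then the state $(y',Q')$ of $P-\Pi$ satisfies*
$$y'=y+O(\|y\|/N)+O_*^0(q^{-1})+O_*(q^{-3/2}),$$
$$Q'=Q+Q^2/N+O_*^0(q^{-1})+O_*(q^{-3/2}).$$

*Proof.* Put $D:=S-qI$ and $W_\mu:=U^TF_\mu^PU$. By (3),
$$D=\omega\sum_\mu y_\mu B_\mu+O_*^0(\sqrt q),\qquad W_\mu=\omega y_\mu I+\omega^2\sum_\nu Q_{\mu\nu}B_\nu+O_*^0(\omega). \tag{5}$$
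In particular, $D=O_*(\sqrt q)$ and $W_\mu=O_*(\omega\sqrt q)$.

The event $\|D\|>q/2$ has probability $O(q^{-j})$ for every $j$. Moreover, we always have $|\operatorname{tr}\Pi Y|\le\sqrt p\,\|Y\|$. This event therefore contributes only to the remainders below. On its complement,
$$S^{-1}=I/q-D/q^2+O(\|D\|^2/q^3).$$

For the first assertion, this expansion gives
$$\operatorname{tr}(\Pi F^P_\mu)=q^{-1}\operatorname{tr}W_\mu-q^{-2}\operatorname{tr}(DW_\mu)+O_*(\omega q^{-3/2}).$$
The first term equals $p\omega y_\mu/q+O_*^0(\omega/q)$. The second term is $O_*(\omega/q)$. By (5) and the Cauchy–Schwarz inequality, its mean is
$$O\big(q^{-2}(\omega^3\|y\|+\omega\sqrt q)\big)=\omega\cdot O\big(\|y\|/N+q^{-3/2}\big).$$
The new scale is $\omega'=\omega(1-p/q)$, and $\omega'y'_\mu=\omega y_\mu-\operatorname{tr}(\Pi F_\mu^P)$. The formula for $y'$ follows.

For the second assertion, put $Y:=F_\mu^P(F_\nu^P)^T+(F_\nu^P)^TF_\mu^P$. Then
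$$\omega'^2Q'_{\mu\nu}=\omega^2Q_{\mu\nu}-\operatorname{tr}(\Pi Y)+\operatorname{tr}(\Pi F_\mu\Pi F_\nu^T).$$
The matrix $Y$ has trace $2\omega^2Q_{\mu\nu}$ and nuclear norm $O(\omega^2)$. Hence (3) gives $U^TYU=O_*(\omega^2)$ and
$$\operatorname{tr}(\Pi Y)=\omega^2\big(2pQ_{\mu\nu}/q+O_*^0(q^{-1})+O_*(q^{-3/2})\big).$$
When $S$ is invertible, the last trace equals $\operatorname{tr}(S^{-1}W_\mu S^{-1}W_\nu^T)$. Thus, by (5),
$$\operatorname{tr}(\Pi F_\mu\Pi F_\nu^T)=q^{-2}\langle W_\mu,W_\nu\rangle+O_*(\omega^2q^{-3/2})=\omega^2\big((Q^2)_{\mu\nu}/N+O_*(q^{-3/2})\big).$$
Dividing by $\omega'^2=\omega^2(1-p/q)^2$ completes the proof. ∎

**Lemma 3.5.** *Let $P$ be regular and $q$ sufficiently large. Then*
$$w(P):=\mathbb E\sqrt{\det S}=w_q\exp\Big(\frac{2\operatorname{tr}Q_--\|y\|^2}{4N}+O(q^{-3/2})\Big).$$

*Proof.* The covariance blocks of $PU$ are
$$\Gamma_{ab}=P\,\Phi(E_{ab})\,P=I_{ab}P+\sum_\mu(B_\mu)_{ab}F_\mu^P, \tag{6}$$
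where $I_{ab}$ denotes the entries of the identity matrix. We have $\mathbb E\operatorname{tr}D=0$, and Wick's formula gives
$$\mathbb E(\operatorname{tr}D)^2=2\sum_{a,b}\|\Gamma_{ab}\|^2=2pq+2\omega^2(\operatorname{tr}Q_++\operatorname{tr}Q_-),$$
$$\begin{aligned}\mathbb E\operatorname{tr}D^2&=\omega^2\|y\|^2+\sum_{a,b}\big(\langle\Gamma_{aa},\Gamma_{bb}\rangle+\langle\Gamma_{ab},\Gamma_{ba}\rangle\big)\\&=\omega^2\|y\|^2+p(p+1)q+\omega^2(\operatorname{tr}Q_+-\operatorname{tr}Q_-).\end{aligned}$$
For symmetric $H\ge-I$, we have
$$\sqrt{\det(I+H)}=1+\tfrac12\operatorname{tr}H+\tfrac18(\operatorname{tr}H)^2-\tfrac14\operatorname{tr}H^2+O(\|H\|^3+\|H\|^{p+3}).$$
Take $H=D/q$. The terms containing $Q_+$ cancel, and we obtain
$$q^{-p/2}\,w(P)=1-\frac{p^2}{4q}+\frac{2\operatorname{tr}Q_--\|y\|^2}{4N}+O(q^{-3/2}).$$
For a standard Gaussian matrix $U$, the same expansion holds with $y=0$, $Q=0$ and $w(P)=w_q$. Dividing the two expansions proves the lemma. ∎

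### 3.3 Proof of Proposition 3.2

Start with $P_0=I$ and obtain $P_{i+1}$ from $P_i$ and $U_{i+1}$ as in §3.2. Then $P_i$ has rank $N-pi$, and
$$|\det M|=\prod_{i<k}\sqrt{\det S_i},\qquad S_i:=U_{i+1}^TP_iU_{i+1}.$$
Applying (4) successively proves (i).

For (ii), let $q_0$ be the smallest multiple of $p$ that is at least $N^{1/10}$, and put $i_0:=(N-q_0)/p$. Let $i_*$ be the first index for which $P_i$ is not regular, or $i_0$ if that is smaller. We apply Lemma 3.4, conditionally on the past, at every step $i<i_*$.

The terms $O_*^0(q^{-1})$ are martingale differences. By Burkholder's inequality, the maximum of their partial sums is $O_*(q_0^{-1/2})$. The same bound holds for the terms $O_*(q^{-3/2})$, by the triangle inequality. Let $\mathcal G$ be the event that all these partial sums are at most $q_0^{-1/4}$. Its complement has probability $O(N^{-j})$ for every $j$.

The function $\bar Q(x):=pT(I-xT)^{-1}$ solves the Riccati equation $\bar Q'=\bar Q^2/p$, and $\|\bar Q\|_{\rm op}\le p/\eta$ on $[0,1]$. On $\mathcal G$, the discrete Gronwall inequality gives
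$$\|y_i\|+\|Q_i-\bar Q(i/k)\|=O(q_0^{-1/4})\qquad(i\le i_*).$$
For large $N$, this shows that $P_{i_*}$ is regular, so $i_*=i_0$. We have
$$\frac1{2p}\int_0^1\operatorname{tr}\bar Q_-(x)\,dx=-\frac12\log\det(I-T_-).$$
Lemma 3.5 therefore implies that, on $\mathcal G$,
$$\prod_{i<i_0}w(P_i)=\frac{\gamma_N}{\gamma_{q_0}}\det(I-T_-)^{-1/2}\,\big(1+O(q_0^{-1/4})\big). \tag{7}$$

The remaining factors of $|\det M|$ form the absolute determinant of a $q_0\times q_0$ matrix, obtained by projecting the last blocks to $\operatorname{im}P_{i_0}$. Condition on the first $i_0$ blocks and assume $\mathcal G$. By (6), the entries of this matrix have covariance operator $I+O(q_0/\sqrt N)$. By Lemma 3.3, its expected absolute determinant is $\gamma_{q_0}(1+O(N^{-1/5}))$.

Put $\Xi:=\prod_{i<i_*}\sqrt{\det S_i}\,/\,w(P_i)$. Together with (7), we obtain
$$\mathbb E\big(1_{\mathcal G}|\det M|\big)=\gamma_N\det(I-T_-)^{-1/2}\big(1+O(N^{-1/40})\big)\,\mathbb E(1_{\mathcal G}\,\Xi).$$
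The variable $\Xi$ is a stopped martingale with mean one. By (4) and Lemma 3.5, $\mathbb E\,\Xi^2\le N^{O(1)}$. The Cauchy–Schwarz inequality gives $\mathbb E(1_{\mathcal G}\Xi)=1-O(1/N)$. In the same way, (i) shows that the complement of $\mathcal G$ contributes $O(\gamma_N/N)$ to $\mathbb E|\det M|$. ∎

### 3.4 A bound for the symmetric part

**Lemma 3.6.** *If $T_+=\tau_+I$ and $T_-=\tau_-I$, then $1-\tau_+\ge(1-\tau_-)/4$.*

*Proof.* Write $U=\sum_\nu\xi_\nu V_\nu$ with independent standard normal $\xi_\nu$. Stack the matrices $p^{-1/2}V_\nu^T$ to form a matrix $V$. Then $V^TV=I$, so $J:=VV^T$ is a projection.

For traceless $B$, let $\hat B$ be the block diagonal matrix with all blocks equal to $B$. Then $V^T\hat BV=\Phi(B)/p$. Expanding the square of the commutator gives
$$\|[\hat B,J]\|^2=\frac{2N}p\langle B,(I-T)B\rangle .$$
The symmetric matrices $B=E_{11}-E_{22}$ and $B'=E_{12}+E_{21}$ have operator norm one, and their product $E_{12}-E_{21}$ is skew. The Leibniz rule gives $\|[\hat B\hat B',J]\|\le\|[\hat B,J]\|+\|[\hat B',J]\|$. This says that $\sqrt{1-\tau_-}\le2\sqrt{1-\tau_+}$. ∎

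## 4 Invariant random polynomials

### 4.1 The parameters

On $S^n$, an invariant form of degree $d$ is a sum of independent Gaussian spherical harmonics of degrees $\ell\le d$ with $\ell\equiv d\bmod2$. See [13] or [4, §4.1]. By our convention, the component of degree $d$ is nonzero.

**Lemma 4.1.** *We have $a_m>0$, $\delta_m>0$ and*
$$m\le\delta_m\le\delta_m^*:=\frac{d(d+n-1)-m(m+r-1)}{k}.$$
*For harmonic $f$, we have $\delta_m=\delta_m^*$.*

*Proof.* Let $\kappa_\ell$ be the covariance of the component of degree $\ell$, and let $a_{m,\ell}\ge0$ be its eigenvalue on $\mathcal H_m$. Then $a_{m,\ell}=0$ for $\ell<m$. Every form in $p$ variables extends to a harmonic form in $n+1$ variables, so $a_{m,d}>0$.

On functions of $t=\langle x,y\rangle$, the Laplacian of $S^j$ acts as $(1-t^2)\partial_t^2-jt\partial_t$. Hence
$$k\,t\kappa_\ell'=(\Delta_{S^r}-\Delta_{S^n})\kappa_\ell=\big(\Delta_{S^r}+\ell(\ell+n-1)\big)\kappa_\ell .$$
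Thus $k\delta_m$ is the average of $\ell(\ell+n-1)-m(m+r-1)$ over $m\le\ell\le d$, with weights $a_{m,\ell}$. This quantity increases with $\ell$ and equals $mk$ for $\ell=m$. ∎

### 4.2 Derivatives along a plane

Fix the plane $L=\mathbb R^p\subset\mathbb R^{n+1}$, with coordinates $x_0,\dots,x_r$. The restriction of $f=(f_1,\dots,f_s)$ to $L$ lies in the $N$-dimensional space
$$\mathcal V=\bigoplus_{\sigma,m}\mathcal H_m,$$
which we equip with the $L^2$ product. Let $A$ and $A'$ be the operators on $\mathcal V$ with eigenvalues $a_{\sigma,m}$ and $a'_{\sigma,m}$. Then $f|_L$ has covariance $A$.

Put $g_i:=(\partial f/\partial x_{r+i})|_L$ for $1\le i\le k$, and
$$U_i:=\sqrt p\,(A')^{-1/2}\,(x_0g_i,\dots,x_rg_i).$$
In an orthonormal basis of $\mathcal V$, this is an $N\times p$ matrix.

**Lemma 4.2.** *The matrices $U_i$ are independent, identically distributed, balanced, and independent of $f|_L$. Their operator $T$ satisfies $T_-=\tau I$ and $T\le(1-(1-\tau)/4)I$.*

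*Proof.* Consider one equation and points $x,y\in S^r$. Differentiating its covariance in normal directions gives $\mathbb E\,g_i(x)f(y)=0$ and $\mathbb E\,g_i(x)g_j(y)=0$ for $i\ne j$, whereas $\mathbb E\,g_i(x)g_i(y)=\kappa'(t)$. This proves the assertions on independence and on the distribution.

Since $\sum_ax_ay_a\kappa'(t)=t\kappa'(t)$, we have $\mathbb E\,U_iU_i^T=pI$. The law of $U_i$ is invariant under the simultaneous action of $O(p)$ on $\mathcal V$ and on the columns. Hence $\mathbb E\,U_i^TU_i$ is scalar, and taking the trace shows that it equals $NI$. For the same reason $T_+$ and $T_-$ are scalar, since they act on irreducible $O(p)$-modules.

Let $R_{ab}=x_a\partial_b-x_b\partial_a$. Then $(x_ay_b-x_by_a)\kappa'(t)=R_{ab}\kappa(t)$. Therefore $\Phi(E_{ab}-E_{ba})$ acts on the summand $(\sigma,m)$ as $p\,R_{ab}/\delta_{\sigma,m}$. On $\mathcal H_m$ we have $-\sum_{a<b}R_{ab}^2=m(m+r-1)$. Writing $T_-=\tau_-I$, we conclude that
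$$p^2rN\tau_-=\sum_{a<b}\|\Phi(E_{ab}-E_{ba})\|^2=p^2\sum_{\sigma,m}h_m\frac{m(m+r-1)}{\delta_{\sigma,m}^2}.$$
Thus $\tau_-=\tau$. Lemma 3.6 gives the bound on $T$. ∎

We can now verify (1). For a uniformly random exponent vector $e\in\mathbb N^p$ of degree $d$ and $a\ne b$, we have
$$\mathbb E\,e_a=\frac dp,\qquad\mathbb E\,e_ae_b=\frac{d(d-1)}{p(p+1)}. \tag{8}$$
In the monomial basis, $-R_{ab}^2$ has diagonal entries $2e_ae_b+e_a+e_b$. Taking the trace gives
$$\sum_mh_m\,m(m+r-1)=\binom{d+r}r\frac{rd(d+p)}{p+1}.$$
With $\delta_{\sigma,m}=d_\sigma$, this yields (1).

## 5 Random real varieties

### 5.1 A Rice formula and the proof of the main theorem

The planes near $L$ are the graphs of matrices $Z\in\mathbb R^{k\times p}$. Such a plane lies on the variety if and only if $f(x,Zx)=0$ in $\mathcal V$. The derivative of this equation at $Z=0$ is
$$Z\mapsto\sum_{i,a}Z_{ia}x_ag_i .$$
Its matrix is $p^{-1/2}(A')^{1/2}M$, where $M=(U_1,\dots,U_k)$.

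The Gaussian vector $f|_L$ is nondegenerate by Lemma 4.1. By Sard's theorem, almost surely all real solutions are nondegenerate. We may thus apply the Rice formula [2, Theorem 6.2] in charts. Its integrand is constant on $\mathbb G$ by invariance, and the conditioning on $f|_L=0$ can be dropped by Lemma 4.2. We obtain
$$\mathbb E\,\mathcal N=\frac{\operatorname{vol}\mathbb G}{(2\pi p)^{N/2}}\;\prod_{\sigma,m}\delta_{\sigma,m}^{h_m/2}\;\;\mathbb E|\det M|. \tag{9}$$

*Proof of Theorem 1.1.* The skew matrices form a space of dimension $r(r+1)/2$. So Lemma 4.2 gives $\det(I-T_-)^{-1/2}=(1-\tau)^{-r(r+1)/4}$. Both assertions follow from (9), (2) and Proposition 3.2. ∎

*Proof of Corollary 1.2.* For Kostlan forms, the product in Theorem 1.1 is $\prod_\sigma d_\sigma^{N_\sigma/2}$. Compare with Lemma 2.1. ∎

*Proof of Corollary 1.4.* Let $\tau^*$ be the value of $\tau$ for harmonic forms. Since $\delta^*_{\sigma,m}\ge d_\sigma$, we have $\tau^*\le\tau_0\le2/3$. For an arbitrary invariant system, put
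$$\Theta:=\prod_{\sigma,m}(\delta_{\sigma,m}/\delta^*_{\sigma,m})^{h_m/2}\le1 .$$
Lemma 4.1 implies that $m(m+r-1)\le r\delta_{\sigma,m}^2$. Using $1-x^2\le2\log(1/x)$, we get
$$0\le\tau-\tau^*\le\frac4N\log\frac1\Theta .$$
If $\Theta\ge e^{-\sqrt N}$, then $\tau=\tau^*+o(1)$, and Theorem 1.1 gives $\mathbb E\,\mathcal N=(1+o(1))\,\Theta E^*$. Otherwise, its second assertion gives $\mathbb E\,\mathcal N\le n^{O(1)}\Theta E^*=o(E^*)$.

For lines on a hypersurface, we have $d=2k-1$ and $h_m=2$ for $m=1,3,\dots,d$. Moreover, $\delta_m^*/d=3-2(m/d)^2+O(1/n)$. Hence $E^*=\lambda^{n+o(n)}\sqrt{C_n}$, where
$$\log\lambda=\int_0^1\log(3-2u^2)\,du=\sqrt6\,\log(\sqrt2+\sqrt3)-2 .$$
Finally, the signed count [7, 15] shows that $\mathcal N\ge d!!$ almost surely. The last assertion follows from these two bounds. ∎

### 5.2 The variance of the number of lines

*Proof of Theorem 1.3.* Here $\alpha_1=\pi^{-1/2}$ and $k(1-\tau_0)\sim d/3$. So Theorem 1.1 gives the expectation.

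For the variance, assume that $n$ is large. Pairs of distinct intersecting lines form a family of dimension $2N-(n-2)$, and each pair imposes $2N-1$ independent linear conditions on $f$. Almost surely, therefore, the lines on the hypersurface are pairwise skew.

Fix $L$ and let $L'$ be uniformly distributed. Let $\theta_1\le\theta_2$ be their principal angles, with cosines $c_i$ and sines $s_i$. The density of the angles is proportional to $(s_1s_2)^{k-2}(c_1^2-c_2^2)$, see [10]. Its normalizing factor is $n^{O(1)}$.

We use the norm on forms for which the Kostlan distribution is standard Gaussian. In the monomial bases given by the principal vectors, the cross covariance of $f|_L$ and $f|_{L'}$ is diagonal, with entries $c_1^jc_2^{d-j}$. Let $M'$ be the analogue of $M$ for $L'$. The Rice formula for the second factorial moment [2, Theorem 6.3] gives
$$\frac{\mathbb E\,\mathcal N(\mathcal N-1)}{(\mathbb E\,\mathcal N)^2}=\mathbb E_{L'}\,\frac{\mathbb E\big(|\det M\det M'|\ \big|\ f|_L=f|_{L'}=0\big)}{\sqrt\Delta\;(\mathbb E|\det M|)^2}, \tag{10}$$
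where $\Delta:=\prod_{j=0}^d(1-c_1^{2j}c_2^{2(d-j)})$. Fix a small $\varepsilon>0$.

*Distant lines: $c_1\le1-\varepsilon$.* The orthonormal coefficients of $f|_L$ and of the $g_i/\sqrt d$ form a standard Gaussian vector of dimension $O(n^2)$. Each coefficient is the product of $f$ with the symmetrization of a tensor in $L^{\otimes(d-1)}\otimes\mathbb R^{n+1}$ of norm at most $\sqrt d$.

When two such tensors for $L$ and $L'$ are paired, at least $d-2$ factors pair $L$ with $L'$. All cross covariances are thus at most $d\,c_1^{d-2}$ in absolute value. By Lemma 3.3, applied to the subspace $f|_L=f|_{L'}=0$, the integrand in (10) is $1+O(e^{-cn})$ for some $c=c(\varepsilon)>0$.

*Close lines: $c_1>1-\varepsilon$.* In this part the implied constants do not depend on $\varepsilon$.

Restrict $f$ to the lines on the geodesic from $L$ to $L'$, which has length at most $\sqrt2\,\theta_2$. Under the conditioning, the resulting curve of binary forms vanishes at both ends. Its second derivative has norm at most $d^2\|f\|$. Hence the least singular value of $M$ is $O(d^2\theta_2\|f\|)$. The product of the other singular values is at most $(\|M\|^2/(N-1))^{(N-1)/2}$. The same bounds hold for $M'$.

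Conditioning a centered Gaussian vector to lie in a subspace does not increase the moments of a seminorm. Moreover, $\mathbb E\|f\|^4\le e^{O(n)}$, and the $L^{4N}$-norm of $\|M\|$ is $O(N)$. By the Cauchy–Schwarz inequality and Proposition 3.2, the conditional expectation in (10) is at most
$$e^{O(n)}\theta_2^2\,N^N\le e^{O(n)}\theta_2^2\,(\mathbb E|\det M|)^2 .$$

To bound $\Delta$, put $z_i:=1-c_i^{2d}$, so that $s_i^2\le z_i\le ds_i^2$. The function $\log(1-e^{-x})$ is concave. Hence the $j$th factor of $\Delta$ is at least $z_1^{j/d}z_2^{1-j/d}$. For $j=d-1,d-2,d-3$ we use instead the lower bound $1-c_2^2\ge z_2/d$. For $d\ge9$, this gives
$$\Delta\ge d^{-3}(z_1z_2)^k(z_2/z_1)^2 .$$
The integrand of (10), multiplied by the density of the angles, is therefore at most
$$e^{O(n)}\,\theta_2^2\,(s_1s_2)^{k-2}s_2^2\,(z_1z_2)^{-k/2}\,\frac{z_1}{z_2}\ \le\ e^{O(n)}\Big(\frac{s_1^2}{z_1}\Big)^{k/2}.$$
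For large $d$ we have $z_1/s_1^2=1+c_1^2+\dots+c_1^{2d-2}\ge1/(4\varepsilon)$. So the close lines contribute at most $e^{O(n)}(4\varepsilon)^{k/2}$, which is less than $e^{-n}$ if $\varepsilon$ is small enough.

Thus (10) is at most $1+O(e^{-cn})$. Since $1/\mathbb E\,\mathcal N=O(e^{-n})$, the theorem follows. ∎

## 6 Hypersurfaces with many real lines

Let $\operatorname{edeg}G(2,n)$ be the expected number of real lines in $\mathbb P^{n-1}$ that meet $2n-4$ independent uniformly distributed subspaces of codimension two. Bürgisser and Lerario [5] determined its asymptotics. We use only that
$$\operatorname{edeg}G(2,n)=(\pi^2/4)^{n+o(n)}. \tag{11}$$

*Proof of Theorem 1.5.* Let $u_1,\dots,u_d,v_1,\dots,v_d$ be independent standard Gaussian linear forms on $\mathbb R^{n+1}$. For an index $i$ and a permutation $\rho$ of $\{1,\dots,d\}$, consider the $d+1$ equations
$$u_i|_L=0,\qquad (u_j\wedge v_{\rho(j)})|_L=0\quad(j\ne i) \tag{12}$$
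for a line $L$. Their solutions are the lines in the hyperplane $u_i=0$ that meet $d-1=2n-4$ independent uniform subspaces of codimension two. The expected number of real solutions is $\operatorname{edeg}G(2,n)$.

The complex incidence variety defined by (12) is irreducible and has the same dimension as the space of forms. By a dimension count and Sard's theorem, almost surely every solution $L$ has the following properties:

- It is a nondegenerate solution of (12).
- The forms $v_j|_L$ are nonzero and pairwise nonproportional.
- The forms $u_j|_L$ with $j\ne i$ are nonzero.

In particular, $L$ determines $(i,\rho)$. Summing over the $d\cdot d!$ pairs $(i,\rho)$, we find forms with these properties for which there are at least $d\cdot d!\cdot\operatorname{edeg}G(2,n)$ distinct real solutions in total.

Put $f_t:=u_1\cdots u_d-t\,v_1\cdots v_d$, and fix one of the solutions. Near it, choose smooth nonvanishing functions $b_j$ such that the $j$th equation in (12) is equivalent to $u_j|_L=b_j(L)\,v_{\rho(j)}|_L$. For this, take the ratio of the values of the two forms at a suitable point of $L$. Replace the first condition in (12) by
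$$u_i|_L=\frac{t}{\prod_{j\ne i}b_j(L)}\;v_{\rho(i)}|_L .$$
By the implicit function theorem, the new system has a nondegenerate real solution $L_t$ for small $t$. By construction, $f_t$ vanishes on $L_t$.

Let $t\ne0$ be small, and consider the map that sends $2d$ binary linear forms to $\prod u_j-t\prod v_j$. At the restrictions of our forms to $L_t$, the $u_j$ have distinct roots. So this map is a submersion there, by Lagrange interpolation. By unique factorization, its zero set is locally defined by the $d+1$ equations of the new system. Hence $L_t$ is also a nondegenerate solution of $f_t|_L=0$.

All these lines therefore persist under a small real perturbation of $f_t$. A generic perturbation is smooth and contains exactly $C_n$ complex lines. Finally, (11) and Stirling's formula give
$$d\cdot d!\cdot\operatorname{edeg}G(2,n)=d^{\,d}\big(\pi/(2e)\big)^{d+o(d)}=\big(\pi/(2e)\big)^{d+o(d)}\,C_n .\qquad∎$$

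## Appendix

*Proof of Lemma 2.1.* By [6], $\mathcal C$ is the coefficient of the Schur polynomial $(z_0\cdots z_r)^k$ in $\prod_\sigma\prod_{|e|=d_\sigma}\langle e,z\rangle$. Let $\xi$ run through the $N$ probability vectors $e/d_\sigma$. Put $z_a=\exp(\mathrm i\theta_a)$, with $\theta_0=0$. Weyl's integration formula gives
$$\mathcal C=\frac{\prod_\sigma d_\sigma^{N_\sigma}}{p!\,(2\pi)^r}\int_{[-\pi,\pi]^r}\frac{\prod_\xi\langle\xi,z\rangle}{(z_0\cdots z_r)^k}\prod_{a<b}|z_a-z_b|^2\,d\theta .$$

Put $\Lambda:=k(1-\tau_0)$. By (8), we have $\sum_\xi\xi_a=k$ and $\sum_\xi\xi_a\xi_b=\Lambda/p$ for $a\ne b$. Since $|\langle\xi,z\rangle|^2=1-\sum_{a<b}\xi_a\xi_b|z_a-z_b|^2$, the fraction in the integral has modulus at most
$$\exp\Big(-\frac\Lambda{2p}\sum_{a<b}|z_a-z_b|^2\Big).$$
Near $\theta=0$, it equals $\exp(-\Lambda\|\theta^\perp\|^2/2+O(N\|\theta\|^3))$, where $\theta^\perp$ is the projection of $\theta$ to the hyperplane $\sum_a\theta_a=0$. We have $d\theta=\sqrt p\,d\theta^\perp$.

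Rescale by $\sqrt\Lambda$, which has order $\sqrt N$. By dominated convergence, the integral is asymptotic to
$$\sqrt p\,\Lambda^{-r(r+2)/2}\int_{\sum\theta_a=0}e^{-\|\theta\|^2/2}\prod_{a<b}(\theta_a-\theta_b)^2\,d\theta .$$
The last integral is Mehta's integral and equals $(2\pi)^{r/2}\,1!\,2!\cdots p!$. ∎
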